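\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage[intlimits]{amsmath}

\begin{document}


\title{Tight Two-Setting Bell Inequalities for $N$ Qudits with Optimal Resistance to Arbitrary Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number $N\geq3$ of parties we construct tight two-setting
Bell inequalities, with coefficients $0$ and $1$, whose local bound is
$N+1$ and whose quantum value approaches $2^N$ as the number of
outcomes grows. This violation is exponentially larger than that of
the Mermin-Ardehali-Belinskii-Klyshko (MABK) inequalities. The ratio
$2^N/(N+1)$ is optimal among two-setting inequalities with nonnegative
coefficients, even for no-signalling correlations. The same
inequalities are violated by every entangled pure state. We also
prove, for all numbers of parties and outcomes, the tightness
conjectured by Chen and Deng, and by Grandjean \textit{et al.}, for
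their generalizations of the Collins-Gisin-Linden-Massar-Popescu
(CGLMP) inequality.
\end{abstract}

\maketitle

Bell discovered in 1964 that measurements on separated quantum systems
can be correlated in a way that no local hidden variable theory
reproduces~\cite{Bell}. For fixed numbers of parties, settings and
outcomes, the local correlations form a polytope, and a Bell
inequality is called tight if it defines a facet of this polytope. The
first example is the Clauser-Horne-Shimony-Holt (CHSH) inequality for
two qubits~\cite{CHSH}. A basic question is what tight inequalities
exist for $N$ parties with $d$ outcomes, and how strongly they can be
violated.

For two parties, the CGLMP inequality~\cite{CGLMP} extends the CHSH
inequality to every $d$, and Masanes proved that it is
tight~\cite{Masanes}. When it is written as a sum of four
probabilities with local bound $3$, its quantum value tends to $4$ for
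large $d$~\cite{Zohren}.

For many parties, the standard of comparison is the MABK
family~\cite{MABK}, which is violated by a factor $2^{(N-1)/2}$. This
is the maximum for two settings and two outcomes under projective
measurements~\cite{WW,Loubenets}. With more outcomes the factor is at
most $3^{N-1}$~\cite{Loubenets}, but we know of no earlier two-setting
inequality, tight or not, whose violation is shown to grow faster than
$\sqrt2$ per party. In a different direction, Yu \textit{et
al.}~\cite{Yu} showed that every entangled pure state violates Hardy's
inequality~\cite{Hardy}. Chen and Deng~\cite{ChenDeng} extended the
CGLMP inequality to $N$ qudits. They checked tightness by computer for
small systems and left the general case open. They also pointed out
two drawbacks: the violation does not grow with $N$, and some
entangled pure states give none. Grandjean \textit{et
al.}~\cite{Grandjean} found another extension for $N=3$, checked it
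for $d\leq8$, and conjectured that it is always tight. Four-term
inequalities of this kind for qubits are treated in Ref.~\cite{Wu}.
New facets can also be made from known ones by
lifting~\cite{Pironio}, by products~\cite{Rosset}, and by adding
settings or outcomes at one party~\cite{YangQian}.

In this paper we first prove the conjectures of
Refs.~\cite{ChenDeng,Grandjean}. We then remove both drawbacks with a
single inequality. Our main result is the following. \textit{For every
$N\geq3$ and $0<\epsilon<1$ there are a number $d$ of outcomes and
sets $W_s$ of joint outcomes, one for each choice $s$ of settings,
such that local theories obey}
\begin{equation}\label{main}
I=\sum_{s\in\{0,1\}^N}P(W_s|s)\leq N+1,
\end{equation}
\textit{and: (i) the inequality is tight; (ii) some $N$-qudit state
gives $I\geq(1-\epsilon)2^N$; (iii) every entangled pure state of $N$
finite-dimensional systems violates it. Moreover, (iv) no two-setting
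inequality with nonnegative coefficients is violated by a ratio
greater than $2^N/(N+1)$, in any no-signalling theory.} The proof
starts from a strongly violated inequality that need not be tight, and
adds outcomes that make it a facet without raising its local bound.

Let party $j$ choose between two measurements $X_j^{[0]}$ and
$X_j^{[1]}$, each with $d$ outcomes. We call $s\in\{0,1\}^N$ a
\emph{context}. We write $\bar s$ for the opposite context, and $s^j$
for $s$ with its $j$th bit flipped. A \emph{tuple}
$x=(x_1,\ldots,x_N)$ in the context $s$ lists one outcome of each
$X_j^{[s_j]}$. A \emph{strategy} $\lambda$ assigns outcomes to all
$2N$ measurements, and the strategies are the vertices of the local
polytope. We regard a Bell expression, that is, a linear combination
of the probabilities $P(x|s)$, as a function of $\lambda$. A valid
inequality $\Delta\geq0$, with $\Delta$ not identically zero, is then
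tight exactly when every Bell expression $G$ that vanishes on the
zeros of $\Delta$ is a multiple of $\Delta$. Thus tightness always
refers to the polytope of all joint probabilities.

We begin with the two conjectures. Let the outcomes be integers modulo
$d$, and let $[L]\in\{0,\ldots,d-1\}$ be the residue of $L$. Take four
forms $L_1,\ldots,L_4$, each a constant plus one term $\pm X_j^{[b]}$
from every party. Suppose that each of the $2N$ variables occurs in
exactly two forms, with opposite signs, and that the constants add up
to $-1$. Then $\sum_iL_i=-1$ for every strategy, so
\begin{equation}\label{four}
\Delta=\sum_{i=1}^4\langle[L_i]\rangle-(d-1)\geq0 .
\end{equation}
The two settings of a party split the four forms into two pairs, in
one of three possible ways. We claim that (\ref{four}) is tight
whenever at least two different splittings occur.

For $N=2$ the two splittings arrange the forms in a cycle. After
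relabelings $X\to\pm X+\mathrm{const}$, the forms are
$X_1^{[1]}-X_2^{[0]}$, $X_2^{[0]}-X_1^{[0]}$, $X_1^{[0]}-X_2^{[1]}$
and $X_2^{[1]}-X_1^{[1]}-1$. This is the CGLMP
inequality~\cite{AGG,Grandjean}, which is tight for every
$d\geq2$~\cite{Masanes}.

For $N\geq3$, choose two parties $j,k$ with the same splitting. If
there are none, then $N=3$, all three splittings occur, and we choose
any two parties. Fixing the two outcomes $\lambda_j$ of party $j$
leaves an inequality of the same kind for $N-1$ parties, which is
tight by induction. The same holds for $k$. Hence, if $G$ vanishes on
the zeros of $\Delta$,
\begin{equation}
G(\lambda)=\alpha(\lambda_j)\Delta(\lambda)
=\beta(\lambda_k)\Delta(\lambda)
\end{equation}
for some functions $\alpha,\beta$. Averaging over the outcomes of a
third party makes each $[L_i]$ uniform and gives $\Delta$ the mean
$d-1>0$. Every pair $(\lambda_j,\lambda_k)$ therefore extends to a
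strategy with $\Delta\neq0$. So $\alpha(\lambda_j)=\beta(\lambda_k)$
for all pairs, both functions are constant, and the claim follows.
(Deterministic slices are also a subject of Ref.~\cite{YangQian}, and
we claim no priority for this elementary device.)

Let $A_b$ and $B_b$ be the sums of $X_j^{[b]}$ over odd and even $j$.
Since $[L]=d-1-[-L-1]$, the expression of Chen and Deng equals
$2-2\Delta/(d-1)$ for the forms $-A_0-B_0$, $A_0+B_1$, $A_1+B_0$ and
$-A_1-B_1-1$. Two splittings occur, so their inequality is tight for
all $N$ and $d$. The inequality of Grandjean \textit{et al.}
[Eq.~(1) of Ref.~\cite{Grandjean}] is the case $N=3$ with three
different splittings, so it is tight for all $d$.

We now construct the inequality (\ref{main}). A tuple in $W_s$ is
called \emph{winning}, so that $I(\lambda)$ counts the contexts won by
$\lambda$. We start with a set of outcomes, called \emph{seeds}, that
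are available at all $2N$ measurements. One seed is a \emph{blank},
written $\circ$. The others form the disjoint families below. A tuple
of seeds wins if all its entries belong to one family and satisfy the
rule of that family. In particular, a winning seed tuple contains no
blank.

The first family runs CHSH tests between all pairs of parties. Put
$m=\lceil47\ln(N^2/\epsilon)\rceil$. An outcome of party $j$ is a list
of $m$-bit strings $a_{jk}$, one for each $k\neq j$. A tuple wins in
the context $s$ if, for every pair $j<k$,
\begin{equation}\label{pair}
\#\{t:\ a_{jk}(t)\oplus a_{kj}(t)=s_js_k\}>3m/4 .
\end{equation}
Fix a strategy and a pair $j<k$. For each $t$ the equation in
(\ref{pair}) fails for at least one of the four values of $(s_j,s_k)$.
For some value it therefore fails at least $m/4$ times. Thus the won
contexts never show all four patterns on a pair of sites. By the
Sauer-Shelah lemma~\cite{Sauer} there are at most $N+1$ of them. To
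see this directly, delete the last bit of each won context. By
induction at most $N$ strings remain. At most one of them has two
preimages, since two such strings differing at site $j$ would give all
four patterns on the sites $j,N$.

The second family is Hardy's test, with outcomes $0,1$. In the context
$0\cdots0$ only $(1,\ldots,1)$ wins. In each context with a single
setting $1$, all tuples except $(1,\ldots,1)$ win. In the context
$1\cdots1$, all tuples except $(0,\ldots,0)$ win. Nothing else wins.
Winning the first $N+1$ of these contexts forces $X_j^{[0]}=1$ and
$X_j^{[1]}=0$ for all $j$, and then the last one is lost. So again at
most $N+1$ contexts are won.

Finally, for every set $K$ of $N+1$ contexts there is a family with a
single outcome $\pi_K$. The tuple $(\pi_K,\ldots,\pi_K)$ wins exactly
in the contexts of $K$.

A strategy made of seeds wins at most $N+1$ contexts. Indeed, a family
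can contribute only if every party uses it. If two families do so,
each occupies one measurement per party, and at most two contexts are
won. If only one does, replacing all other outcomes by members of that
family loses no win, and the bounds above apply. We denote the number
of seeds by $n=2^{m(N-1)}+\binom{2^N}{N+1}+3$.

Next we add the outcomes that make the inequality tight. For each
context $c$ introduce $M$ \emph{keys} with \emph{center} $c$, where
$M$ is fixed below. A key $\tau$ with center $c$ is a new outcome of
the $N$ measurements of the context $c$. It has $N$ \emph{companions}
$\tau_1,\ldots,\tau_N$. The companion $\tau_j$ is a new outcome of the
$N-1$ measurements of the context $\bar c$ at the sites other than
$j$. Every measurement now has $d=n+2^{N-1}NM$ outcomes.

Each key also carries sets $B_j(\tau)$ of outcomes of
$X_j^{[1-c_j]}$. Their product $B(\tau)$, the \emph{box} of $\tau$, is
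a set of tuples in the context $\bar c$. Write $(o;y)_j$ for the tuple
with $y$ at site $j$ and $o$ at all other sites. The winning tuples
are of four types:

(W1) the winning seed tuples;

(W2) $(\tau,\ldots,\tau)$ in the context $c$;

(W3) $(\tau;y)_j$ in the context $c^j$, with $y\in B_j(\tau)$;

(W4) $(\tau_j;y)_j$ in the context $\bar c$, with
$y\notin B_j(\tau)$.

\noindent If we fix $\tau,j$ in (W3) or (W4) and let $y$ run over all
outcomes, we obtain a set of tuples that we call a \emph{line}. Its
\emph{label} is $\tau$ or $\tau_j$, and its \emph{free site} is $j$.
In the context of the line, the label is available exactly at the
sites other than $j$. Since $N\geq3$, a tuple lies on at most one
line.

The boxes are chosen at random, in the spirit of Erd\H{o}s's
construction of tournaments~\cite{Erdos}. Start with all outcomes in
every $B_j(\tau)$, and make the following independent choices.

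(a) Delete seeds so that each $B_j(\tau)$ retains the blank and at
most two other seeds. Choose uniformly among the ways of doing this
that leave no winning seed tuple in $B(\tau)$.

(b) For each line in the context $\bar c$ whose label is not a
companion of $\tau$, delete the label from one of the $N-1$ sets
$B_j(\tau)$ that contain it, chosen uniformly.

(c) For each pair of keys with opposite centers, let a fair coin name
one of them $\tau$ and the other $\tau'$. Delete $\tau'$ from one
uniformly chosen $B_j(\tau)$, and delete $\tau$ from every
$B_j(\tau')$.

Whatever the choices, the boxes have two properties.

(P1) \textit{No tuple of $B(\tau)$ is winning.} Rule (a) excludes type
(W1), and rule (c) excludes (W2). Rule (b) excludes all lines except
those of the companions of $\tau$, whose winning tuples lie outside
$B(\tau)$ by definition.

(P2) \textit{If $x\in B(\tau)$, replacing one entry $x_j$ by $\tau$
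does not give a winning tuple.} The new tuple contains $\tau$ exactly
once, so it could win only on a line with free site $j$. For type (W3)
the label would be a key $\tau'$ with center $\bar c$, with
$\tau\in B_j(\tau')$ and $\tau'\in B_l(\tau)$ for $l\neq j$. Rule (c)
forbids this. For type (W4) the label would be a companion of a key
$\tau'$ with center $c^j$, and we would need $\tau\notin B_j(\tau')$.
But a key is deleted from the box of $\tau'$ only if its center is
within Hamming distance $1$ of $\bar c^{\,j}$, whereas $c$ is at
distance $N-1\geq2$.

We say that $x$ \emph{leaves $B(\tau)$ at $l$} if
$x_l\notin B_l(\tau)$ and $x_j\in B_j(\tau)$ for all $j\neq l$. For
large $M$ the choices can be made so that two further properties hold.

(P3) \textit{Every tuple $x$ that is not of type (W1) or (W2), and
lies on no line, belongs to some box.}

(P4) \textit{Let $x,x'$ be tuples in one context. Suppose that both
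lie on the same line, or that $x'$ is of type (W1) and $x$ is of type
(W1) or lies on a line. Then there are a key $\tau$ and a site $l$
such that both leave $B(\tau)$ at $l$. If $x$ lies on a line, $l$ is
not its free site.}

To prove this, fix one instance of (P3) or (P4), in the context $s$.
For (P4) fix also a site $l$ that is not the free site. At least
$M-2N$ keys $\tau$ with center $\bar s$ have no companion in the given
tuples. Consider one of them.

In rule (a), ask that each $B_j(\tau)$ retain just the blank and the
seeds that the given tuples have at site $j$, except that for (P4) the
set $B_l(\tau)$ retain only the blank. This choice is allowed, because
a winning seed tuple contains no blank. Its probability is at least
$n^{-2N}$.

At most $N$ different keys and companions occur in the given tuples.
In (P4), ask that the label of the line, if there is one, be deleted
at $l$. Any other of these outcomes that is subject to (b) or (c) is
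available at a site where it does not occur. In (P3) this is the
hypothesis on $x$, and in (P4) such an outcome occurs only at the free
site. Ask that it be deleted at that unused site only. Each of these
requests is met with probability at least $1/(2N)$.

Thus $\tau$ serves the instance with probability at least
$p=n^{-2N}(2N)^{-N}$. Different keys with center $\bar s$ depend on
disjoint sets of random choices. There are at most $2^{N+1}d^{2N}$
instances, so the probability that one of them is not served is at
most
\begin{equation}
2^{N+1}d^{2N}e^{-p(M-2N)} .
\end{equation}
For $M=p^{-2}$ we have $d\leq p^{-3}$, and this bound is less than
$1$. We fix boxes for which (P3) and (P4) hold, and this completes the
definition of $I$.

We now prove the local bound. Call a key or companion \emph{active} in
a strategy if it is assigned to at least $N-1$ measurements, and call
a key \emph{complete} if it is assigned to $N$. Every win other than
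(W1) is due to an active outcome. There are three cases.

Case 1: Nothing is active. Only seed tuples win. Replacing all other
outcomes by blanks shows that $I\leq N+1$.

Case 2: Something is active, but no key is complete. Each active
outcome can use only one line, so it gives at most one win. At least
$N-1$ parties have at most one seed, so at most two seed tuples win.
There are at most two active outcomes, unless $N=3$ and three of them
fill all six measurements. Hence $I\leq4\leq N+1$.

Case 3: A key $\tau$ is complete. Write the strategy as $(\tau|x)$,
where $x$ is its tuple in the context $\bar c$. The number of wins due
to $\tau$ is
\begin{equation}\label{count}
1+\#\{j:\ x_j\in B_j(\tau)\}.
\end{equation}
If $x=(\tau',\ldots,\tau')$ for a key $\tau'$, rule (c) gives
$I=2+(N-1)$. Otherwise there is at most one further win. It comes from
$x$ itself, or from $x$ with one entry replaced by $\tau$. If
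$x\in B(\tau)$, it is excluded by (P1) and (P2). If $x\notin B(\tau)$,
the number (\ref{count}) is at most $N$. In both situations
$I\leq N+1$.

This proves (\ref{main}). Equality holds for $(\tau|x)$ when
$x\in B(\tau)$, and also when $x$ is winning and leaves $B(\tau)$ at
one site. It holds as well for the strategy that assigns $\pi_K$ to
all measurements. The strategy of all blanks has $I=0$.

To prove tightness, let $G$ vanish on every strategy with $I=N+1$. A
\emph{partial tuple} $z$ selects a measurement and a nonblank outcome
for each party in some subset, of size $|z|$. Eliminating the blank by
normalization, we can write
\begin{equation}
G(\lambda)=\sum_{z\subseteq\lambda}g(z),
\end{equation}
where $z\subseteq\lambda$ means that $\lambda$ agrees with $z$. Call
$z$ \emph{special} if $|z|\leq1$, if $z$ is a winning tuple, if $z$
lies on a line of type (W3), or if $z$ consists of one key at exactly
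$N-1$ sites. We determine $G$ in four steps.

Step 1: \textit{$g(z)=0$ unless $z$ is special.} We use downward
induction on $|z|$. Let $z$ be nonspecial, and fill it with blanks to
get a tuple $x$ in some context. Then $x$ is not winning and lies on
no line of type (W3). If it lies on the line of a companion $\tau_j$,
then $x\in B(\tau)$, because no companion of $\tau$ is deleted from
this box. Otherwise (P3) supplies a key $\tau$ with $x\in B(\tau)$.

Replacing entries of $x$ by blanks keeps it in the box, so $G$
vanishes on all the resulting strategies $(\tau|\cdot)$. The
alternating sum over these $2^{|z|}$ strategies gives
\begin{equation}
g(z)+\sum_{z'}g(z')=0,
\end{equation}
where $z'$ runs over the proper extensions of $z$ by entries $\tau$.
Such a $z'$ contains $\tau$ between $1$ and $N-2$ times, and it has at
least two other entries. It could be special only by lying on a line,
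with $\tau$ at the free site and $z$ equal to the label at the other
sites. For type (W3), $z$ itself would then be special. For type (W4),
$z'$ is not winning by (P2), and hence is not special. So every
$g(z')$ vanishes by induction, and $g(z)=0$.

When a key occupies all sites other than $j$, the strategy contains
exactly one tuple of the corresponding line. We absorb the coefficient
of this partial tuple into that line, and obtain
\begin{equation}\label{reduced}
G(\lambda)=g_0+\sum_{j,b}h_j^b(\lambda_j^b)
+\sum_{x\subseteq\lambda}w(x).
\end{equation}
Here $\lambda_j^b$ is the outcome of $X_j^{[b]}$, and
$h_j^b(\circ)=0$. The weight $w(x)$ of a tuple is zero unless $x$ is
winning or lies on a line of type (W3).

Step 2: \textit{Relations from one key.} For a key $\tau$ with center
$c$, put
\begin{equation}\label{phi}
\phi_{\tau,j}(y)=h_j^{1-c_j}(y)+w\big((\tau;y)_j\big)
-w\big((\tau;\circ)_j\big).
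\end{equation}
We know that $G(\tau|\circ,\ldots,\circ)=0$. Changing one blank within
the box gives
\begin{equation}\label{inside}
\phi_{\tau,j}(y)=0\qquad\text{for }y\in B_j(\tau).
\end{equation}
Now let $x$ be winning, not of type (W2), and suppose that it leaves
$B(\tau)$ at $l$. The only tuples of $(\tau|x)$ that can carry weight
are $(\tau,\ldots,\tau)$, the $N$ tuples $(\tau;x_j)_j$, and $x$.
Therefore $0=G(\tau|x)=\sum_j\phi_{\tau,j}(x_j)+w(x)$, and
(\ref{inside}) gives
\begin{equation}\label{outside}
\phi_{\tau,l}(x_l)=-w(x).
\end{equation}

Step 3: \textit{One weight for each context.} Apply (P4) to two
winning tuples on the same line. They have the same entry at $l$, so
by (\ref{outside}) they have the same weight. Thus $w$ is constant on
the winning part of each line. For lines of type (W3),
Eqs.~(\ref{phi}) and (\ref{inside}) now give $h_j^{1-c_j}(y)=0$ for
$y\in B_j(\tau)$. Every outcome of every measurement lies in such a
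set, by (P3) applied to a tuple with a single nonblank entry. Hence
all $h_j^b$ vanish.

For $y\notin B_l(\tau)$, the tuple $(\tau_l;y)_l$ is winning and
leaves $B(\tau)$ at $l$. These tuples lie on one line. By
(\ref{outside}), $\phi_{\tau,l}$ is therefore constant outside
$B_l(\tau)$. Now apply (P4) to a tuple $x'$ of type (W1) and any
winning tuple $x$ of the same context that is not of type (W2).
Equation (\ref{outside}) gives $w(x)=w(x')$. Every context $s$ has a
tuple of type (W1), namely $(\pi_K,\ldots,\pi_K)$ with $s\in K$. So
all winning tuples in $s$, except possibly those of type (W2), have a
common weight $w_s$.

Step 4: \textit{All weights agree.} The strategy that assigns $\pi_K$
everywhere gives $g_0+\sum_{s\in K}w_s=0$. Comparing two sets $K$ that
differ in one element shows that all $w_s$ equal one number $w_*$, and
that $g_0=-(N+1)w_*$. For $y\notin B_l(\tau)$ we have
$\phi_{\tau,l}(y)=-w_*$, so $w((\tau;y)_l)=0$ by (\ref{phi}). Finally,
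$G(\tau|\circ,\ldots,\circ)=0$ reads $g_0+Nw_*+w(\tau,\ldots,\tau)=0$,
so the tuples of type (W2) also have weight $w_*$. Equation
(\ref{reduced}) becomes $G=w_*(I-N-1)$, which proves (i).

We turn to the quantum violation. Let every pair of parties share $m$
maximally entangled pairs of qubits. On input $s_j$, party $j$
measures each of its qubits with the optimal CHSH observable for that
input, and reports the results as a seed of the first family. Its
Hilbert space has dimension $2^{m(N-1)}\leq d$, so this can be viewed
as a measurement of one qudit in an orthonormal basis. For a given
pair and context, the $m$ equations in (\ref{pair}) hold
independently, each with probability $\cos^2(\pi/8)$. By Hoeffding's
inequality~\cite{Hoeffding}, the pair fails with probability at most
\begin{equation}
e^{-2m[\cos^2(\pi/8)-3/4]^2}\leq e^{-m/47}\leq\epsilon/N^2 .
\end{equation}
Summing over the pairs gives $P(W_s|s)\geq1-\epsilon$ for every $s$,
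which proves (ii).

For (iii), let the parties report only seeds of the second family.
Writing $a_j,b_j\in\{0,1\}$ for the outcomes of
$X_j^{[0]},X_j^{[1]}$, we have $I=N+1+\langle H\rangle$ with
\begin{equation}
H=\prod_ja_j-\prod_j(1-b_j)-\sum_kb_k\prod_{j\neq k}a_j .
\end{equation}
The theorem of Yu \textit{et al.}~\cite{Yu} states that every
entangled pure state of $N$ particles, with any finite local
dimensions, admits local two-outcome measurements with
$\langle H\rangle>0$. This gives (iii).

To compare with the MABK inequalities, put $J=2I/(N+1)-1$, so that
local theories obey $|J|\leq1$. As $\epsilon\to0$ the quantum value of
$J$ tends to
\begin{equation}\label{factor}
\frac{2^{N+1}}{N+1}-1 .
\end{equation}
For $N=3,4,10$ this is $3$, $5.4$ and about $185$, against $2$, $2.83$
and $22.6$ for MABK. Suppose next that a fraction $F$ of the state, or
of the observed statistics, is replaced by noise of any kind. Since
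$I$ has nonnegative coefficients, the violation survives whenever
\begin{equation}\label{noise}
F<1-\frac{N+1}{(1-\epsilon)2^N}.
\end{equation}
The threshold for white noise is $1-2^{-(N-1)/2}$ for MABK, and
$0.29$ for the qubit inequalities of Ref.~\cite{ChenDeng}. For
$N\geq4$ and small $\epsilon$, (\ref{noise}) exceeds both, although it
allows the noise to be chosen adversarially.

This cannot be improved. Let $P$ be any no-signalling correlation with
two settings per party. We use a local model similar to those for
inefficient detectors~\cite{MassarPironio}. Choose a context $s$
uniformly, and draw its outcomes $x$ from $P(\cdot|s)$. For each $j$,
draw the outcome of the other measurement of party $j$ from
$P(\cdot|s^j)$, conditioned on the entries $x_l$ with $l\neq j$. By
no-signalling, this reproduces $P$ in the $N+1$ contexts
$s,s^1,\ldots,s^N$. The resulting local correlation therefore
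satisfies
\begin{equation}
P_{\rm loc}\geq vP,\qquad v=(N+1)/2^N,
\end{equation}
entry by entry. An expression with nonnegative coefficients can thus
exceed its local bound by at most the ratio $1/v$, which proves (iv).
Moreover, $P_{\rm loc}=vP+(1-v)P'$ for a no-signalling correlation
$P'$. So a fraction $1-v$ of suitable noise makes any two-setting
correlation local, and (\ref{noise}) is optimal as $\epsilon\to0$.

Although $d$ grows with $N$ in (\ref{main}), the MABK rate can also be
exceeded at fixed $d$. Take our inequality for $k\geq5$ parties and
$\epsilon=1/4$. Then $\Delta=k+1-I$ lies in $[0,k+1]$ for local
theories, and it has a quantum value $-Q$ with $Q\geq2^{k-1}$. Let $r$
be the largest odd number with $rk\leq N$. Multiply $r$ copies of
$\Delta$ on disjoint blocks of parties, together with the indicator of
one fixed outcome for each remaining party. Products of facets on
disjoint sets of parties are facets~\cite{Rosset,Pironio}, so this
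gives a tight inequality. Its local values lie in $[0,(k+1)^r]$, while
independent quantum blocks give $-Q^r$. The violation factor is thus
at least $[2^{k-1}/(k+1)]^{N/k-2}$. Since $k$ is arbitrary, for every
$\gamma<2$ there is a fixed $d$ for which tight two-setting
inequalities are violated by a factor at least $\gamma^N$, for all
large $N$.

In summary, the multipartite CGLMP inequalities of
Refs.~\cite{ChenDeng,Grandjean} are tight in every dimension. Beyond
them, there are tight two-setting inequalities that detect every
entangled pure state and whose violation ratio approaches the optimum
$2^N/(N+1)$. The latter result has limitations. The boxes are shown to
exist by a random choice, and the number of outcomes is large, with
$\log d=O(N^3+N^2\log(1/\epsilon))$. The keys and companions serve
only to make the inequality tight, and our quantum strategies never
output them. Optimality is proved for arbitrary no-signalling noise,
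and we do not claim it for white noise alone. Two questions remain
open: the smallest $d$ at which the MABK rate can be exceeded, and the
largest violation factor in the normalization $|J|\leq1$, which now
lies between (\ref{factor}) and $3^{N-1}$.

\end{document}
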